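\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lmod}{\operatorname{Lmod}}
\newcommand{\Smod}{\operatorname{Smod}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}

\title{Lipschitz unimodal function germs of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the isolated singularities $f:(\C^n,0)\to(\C,0)$ of Lipschitz modality one, with no restriction on the corank or the order. They are the germs that deform to $J_{10}$ but to none of three classes $J_{3,0}$, $S^*$, $U^*$. None of the three can be omitted, which answers a question of Nguyen, Ruas and Trivedi in the negative. Lipschitz unimodal germs have corank at most $4$, and we list all those of corank $2$ and $3$. We also show that the Lipschitz modality is not a bi-Lipschitz invariant.
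\end{abstract}

\maketitle

\section{Introduction}

Arnold \cite{Arnold,AGV} classified the isolated singularities of modality at most two up to holomorphic changes of coordinates. Many of his moduli disappear when bi-Lipschitz changes are allowed. For analytic sets all of them do, by a theorem of Mostowski \cite{Mostowski}. For functions some remain. Henry and Parusi\'nski \cite{HP} found one in the class $J_{10}$, and further moduli in two variables were found by Nguyen \cite{Nguyen} and by Migus, P\u aunescu and Tib\u ar \cite{MPT}. Nguyen, Ruas and Trivedi \cite{NRT1} proved that deforming to $J_{10}$ is the only obstruction to being Lipschitz simple.

In \cite{NRT2} the same authors defined the Lipschitz modality $\Lmod$ and treated germs of corank $2$ whose non-quadratic part has order at most $4$. Such a germ has $\Lmod=1$ exactly when it deforms to $J_{10}$ and not to $J_{3,0}$. They also proved that order at least $7$ forces $\Lmod\ge2$. They asked whether their criterion holds for every isolated singularity \cite[Question 7.2]{NRT2}, and whether $\Lmod$ is a bi-Lipschitz invariant \cite[Question 7.1]{NRT2}. We know of no later work on these questions.

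Here we remove both hypotheses from the criterion. Two more classes are needed, both of corank $3$ and Milnor number $20$. They are the semi-quasihomogeneous classes $S^*$ and $U^*$ containing
\begin{equation}\label{examples}
f_S=yz^2+2x^2z+y^7\qquad\text{and}\qquad f_U=xz^2+2y^4z+x^3 .
\end{equation}
Our main result, Theorem \ref{main}, states that \emph{an isolated singularity is Lipschitz unimodal if and only if it deforms to $J_{10}$ and to none of $J_{3,0}$, $S^*$, $U^*$}. Neither germ in \eqref{examples} deforms to $J_{3,0}$, so the answer to Question 7.2 is no. Lipschitz unimodal germs have corank at most $4$, and Theorem \ref{list} lists those of corank $2$ and $3$. In corank $4$ we prove the criterion but do not turn it into a list. The proof has four steps.

\textbf{Step 1.} Germs deforming to one of the three classes have $\Lmod\ge2$ (Section \ref{s3}). We use the method of \cite{HP}.

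\textbf{Step 2.} We construct deformations to $J_{3,0}$ and find obstructions to their existence (Section \ref{s4}).

\textbf{Step 3.} We prove two triviality results (Section \ref{s5}). The first removes one modulus, along the socle of the Milnor algebra, and replaces the case by case computations of \cite{NRT2}. The second works on the blow-up of the origin and needs no normal form for the germ.

\textbf{Step 4.} We show that Step 3 applies to every germ of smooth modality at least $2$ that is not covered by Step 1 (Section \ref{s6}).

In Section \ref{s7} we answer Question 7.1 of \cite{NRT2}, also in the negative.

Throughout, $f^{(j)}$ is the homogeneous part of degree $j$ of $f$. The words ``equivalent'' and ``coordinates'' refer to holomorphic changes unless we say ``bi-Lipschitz''.

\section{Definitions and preliminary results}\label{s2}

Let $\cO_n$ be the ring of holomorphic germs at $0\in\C^n$ and $\m=\m_n$ its maximal ideal. We write $\Jac(f)$, $\mu(f)$ and $\Smod(f)$ for the Jacobian ideal, the Milnor number and the smooth (right) modality. The last is the largest dimension, near a sufficient jet of $f$, of the orbit spaces of the strata of a Rosenlicht stratification; see \cite[Section 2]{NRT2}. A germ of corank $c$ is equivalent to a sum of squares plus an element of $\m_c^3$, its \emph{residual part}.

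Call a semialgebraic set of polynomials \emph{separated} if no two of its elements are bi-Lipschitz right equivalent at $0$.

\begin{defn}[\cite{NRT2}]\rm
Let $f\in\m_n^2$ and $k>\mu(f)$. Then $\Lmod(f)=\lfloor m/2\rfloor$, where $m$ is the largest real dimension at $j^kf$ of a separated set of $k$-jets having $j^kf$ in its closure.
\end{defn}

The germ $f$ \emph{deforms to} a class if $j^kf$ is a limit of jets that belong to the class up to equivalence and addition of squares.

Let $I(\omega_1,\dots,\omega_n;d)$ be the ideal generated by the monomials of weight at least $d$, the variables being ordered $x,y,z,w,\dots$. The classes $J_{3,0}$, $S^*$, $U^*$ consist of the elements of
\[
I(3,1;9),\qquad I(2,1,3;7),\qquad I(2,1,2;6)
\]
whose part of weight $d$ has an isolated singularity. The last two names follow Arnold's $S_k^*$ and $U_k^*$.

In more variables, give each extra variable the weight $d/2$. Let $\cJ$, $\cS$, $\cU$ be the sets of germs whose $8$-jet is a limit of jets equivalent to elements of these three ideals, and put
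\[
\cZ=\cJ\cup\cS\cup\cU .
\]
The ideals contain $\m^9$. So an isolated singularity lies in $\cJ$, $\cS$ or $\cU$ exactly when it deforms to the corresponding class. By the splitting lemma, membership depends only on the residual part.

Each of the three sets is an irreducible algebraic set of $8$-jets and is invariant under multiplication by units. Their codimensions in $\m^2$ are $13$, $15$, $14$. Indeed, the displayed ideals have colengths $18$, $23$, $20$, and their images under coordinate changes depend on $2$, $4$, $2$ parameters.

We use Arnold's names and normal forms for the germs with $\Smod\le2$, and the following part of his classification.

\begin{thm}[{\cite{Arnold}, \cite[\S\S15--16]{AGV}}]\label{arnold}
Let $f\in\m_n^3$ have an isolated singularity.
\begin{enumerate}
\item Let $n=2$ and suppose $f$ is not equivalent to an element of $I(3,1;9)$. If $f$ has order $3$ then $\Smod(f)\le1$. If $f$ has order $4$ then $\Smod(f)\le2$.
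\item Let $n=3$ and let $f^{(3)}$ be reduced. Then $\Smod(f)\ge3$ if and only if $f$ is equivalent to an element of $I(3,1,4;9)$, $I(2,1,3;7)$ or $I(2,1,2;6)$.
\end{enumerate}
\end{thm}

Adding $tz^2$ shows that $I(3,1,4;9)\subset\cJ$.

\begin{thm}[\cite{NRT1}]\label{simple}
An isolated singularity that does not deform to $J_{10}$ is Lipschitz simple, so that $\Lmod=0$. These singularities are $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, the $T_{p,q,r}$ with $p,q,r\le5$ (including $P_8$ and $X_9$), and $Z_{11}$, $W_{12}$, $Q_{10}$, $Q_{11}$, $S_{11}$, $S_{12}$.
\end{thm}

\section{Lipschitz modality of $J_{3,0}$, $S^*$ and $U^*$}\label{s3}

If $f=g\circ\varphi$ with $\varphi$ bi-Lipschitz, then $\|\nabla g(\varphi(p))\|$ and $\|\nabla f(p)\|$ are comparable. As in \cite{HP}, this yields invariants.

\begin{lem}\label{HP}
Let $f,g$ be semi-quasihomogeneous of degree $d\in\mathbb N$ in variables $(y,u)$, where $y$ has weight $1$ and each $u_i$ has weight $\omega_i>1$. Let $f_*,g_*$ be their principal parts. Suppose that $f_*(1,\cdot)$ and $g_*(1,\cdot)$ are Morse functions, with sets of critical values $C(f)$ and $C(g)$. If $f$ and $g$ are bi-Lipschitz equivalent, then $C(f)=\lambda C(g)$ for some $\lambda\neq0$.
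\end{lem}

\begin{proof}
Consider a sequence of points $p\to0$ with $\|\nabla g(p)\|=O(\|p\|^{d-1})$. Write $p=\rho\cdot p'$ for the weighted action, with $\|p'\|=1$, and assume $p'\to p''$. Then $\|p\|\le\rho$. Since $\partial_{u_i}g(p)=\rho^{d-\omega_i}(\partial_{u_i}g_*(p'')+o(1))$, we get $\partial_ug_*(p'')=0$. Hence $\partial_yg_*(p'')\ne0$, which gives $\rho=O(\|p\|)$ and so $y(p'')\ne0$. Thus $|y(p)|$ is comparable to $\|p\|$, and $g(p)/y(p)^d$ tends to an element of $C(g)$.

For each $c\in C(f)$ the implicit function theorem gives points $p_c(y)=(y,o(y))$, $y>0$, at which $\partial_uf=0$, $\partial_yf=O(y^{d-1})$ and $f=(c+o(1))y^d$. The first paragraph applies to their images under $\varphi$. These images are at mutual distance $o(y)$. So, along a subsequence, their first coordinates divided by $y$ have a common non-zero limit. This gives $C(f)\subset\lambda C(g)$. By symmetry the two sets have the same cardinality.
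\end{proof}

\begin{thm}\label{lower}
If $f$ deforms to $J_{10}$, $J_{3,0}$, $S^*$ or $U^*$, then $\Lmod(f)$ is at least $1$, $2$, $2$ or $3$ respectively.
\end{thm}

The first two cases are due to \cite{HP,NRT1} and \cite{Nguyen,NRT2}. We include them for completeness.

\begin{proof}
Let $m$ be the asserted bound. For $J_{10}$, $S^*$ and $U^*$ consider the families
\begin{gather*}
x^3+axy^4+by^6,\qquad yz^2+2x^2z+ax^2y^3+bxy^5+cy^7,\\
x^3+z^3+axzy^2+bxy^4+czy^4+c'y^6 .
\end{gather*}
On $y=1$ a general member has $m+1$ critical points. The Jacobian matrix of the critical values with respect to the parameters consists of the values at these points of $(x,1)$, $(x^2,x,1)$ or $(xz,x,z,1)$. It is generically invertible. So Lemma \ref{HP} gives $m$ independent invariants $\sigma_j/\sigma_1^j$, $2\le j\le m+1$, where the $\sigma_j$ are the elementary symmetric functions of the critical values. Added squares do not change these values.

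A general germ in $J_{3,0}$ is equivalent to $f_{b,c}=x^3-3xy^6+by^9+cy^{10}+\sum z_i^2$. Suppose $f_{b,c}=f_{b',c'}\circ\varphi$. At the points $(\pm y^3,y,0)$ the value of $f_{b,c}$ is $(b\mp2)y^9+cy^{10}$. The gradient bound shows that their images $(X,Y,Z)$ satisfy $X=\pm Y^3+O(y^5)$ and $Z=O(y^8)$, with $|Y|$ comparable to $|y|$. The two values of $Y$ differ by $O(y^3)$. Subtracting the function values shows that the two signs differ and that $y^9=\pm Y^9+O(y^{11})$. Adding them gives $by^9+cy^{10}=b'Y^9+c'Y^{10}+O(y^{11})$. Hence $b^2$ and $c^{18}$ are invariants.

In each case we obtain a semialgebraic submersion $\phi:X\to\C^m$ that is constant on bi-Lipschitz classes, where $X$ is a smooth dense Zariski open subset of the class in the jet space. Choose a semialgebraic arc $\gamma:(0,\varepsilon)\to X$ tending to $j^kf$. As $\phi$ is open, we may perturb and shorten $\gamma$ so that $\phi\circ\gamma$ is an embedding. Extend its inverse to a continuous semialgebraic function $\tau$ near its image. For all $v$ in a neighbourhood of this image there is $g\in\phi^{-1}(v)$ with $\|g-\gamma(\tau(v))\|<\tau(v)$. A semialgebraic choice of such $g$ is a separated set of dimension $2m$ at $j^kf$.
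\end{proof}

\section{Germs that deform to $J_{3,0}$}\label{s4}

\subsection{Two variables}
For $r\in\C$ put $q=y^2-rx$ and
\[
I_r=(x^3q,\ x^4y,\ x^5,\ q^3,\ q^2xy,\ qx^2y^2).
\]
Then $I_0=x^3\m^2+\m^6$. For $r\ne0$ we have $I_r\subset(q,y^3)^3\subset\cJ$, so also $I_0\subset\cJ$.

\begin{lem}\label{plane}
Let $D_t\in\cO_2$ be a holomorphic family that is of class $J_{3,0}$ for $t\ne0$. After a change of coordinates holomorphic in $t$, one of the following holds, with coefficients in $\C\{x,y,t\}$:
\begin{align}
D_t&=ax^3+bx^2y^3+cxy^6+dy^9;\label{one}\\
D_t&=\alpha x^3q+\beta x^4y+\gamma x^5+aq^3+bq^2xy+cqx^2y^2,\qquad r=r(t),\ r(0)=0.\label{two}
\end{align}
In the second case the change is linear. Consequently $\cJ\cap\cO_2$ consists of the germs equivalent to elements of $I(3,1;9)$ or $I_0$.
\end{lem}

\begin{proof}
After a linear change, $D_t^{(3)}$ is a multiple of $x^3$. Then $D_t\in(x-\lambda y^2,y^3)^3$ for $t\neq0$, where $-3\lambda(t)$ is the ratio of the coefficients of $x^2y^2$ and $x^3$. If $\lambda$ is holomorphic we get \eqref{one}. Otherwise put $r=1/\lambda$. Both $I_0$ and $(q,y^3)^3$, $r\ne0$, have colength $18$. So $\C\{x,y,t\}/I_{r(t)}$ is free of rank $18$ over $\C\{t\}$. The class of $D_t$ in it vanishes for $t\ne0$, hence identically.
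\end{proof}

\subsection{Constructing deformations}
The next lemma uses the rescaling familiar from deformations of negative weight \cite{Pinkham}.

\begin{lem}\label{transv}
Fix positive weights $\omega$ and a degree $d$. Let $\Pi$ be the span of the monomials of weight less than $d$. Let $F=F_*+p_0$, with $F_*$ quasihomogeneous of degree $d$ and $p_0\in\Pi$. Suppose $F$ belongs to a holomorphic family in $\cJ$ with smooth base, and let $T$ be the space of derivatives of the family at $F$. If
\begin{equation}\label{span}
\Pi+\Jac(F)+T+\m^9=\cO_n,
\end{equation}
then $I(\omega;d)\subset\cJ$.
\end{lem}

\begin{proof}
The partial derivatives of $F$ lie in $\Pi$, so we may replace $\Jac(F)$ by $\m\Jac(F)$ in \eqref{span}. Thus $(G,\varphi,p)\mapsto j^8(G\circ\varphi-p)$ is a submersion at $(F,\mathrm{id},0)$. Here $G$ runs over the family, $\varphi$ over jets of coordinate changes, and $p$ over $\Pi$.

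Let $f\in I(\omega;d)$ have its part of weight $d$ close to $F_*$. For small $\tau>0$ we find bounded $p_\tau\in\Pi$ with $\tau^{-d}f(\tau\cdot x)+p_\tau(x)\in\cJ$. Then $f(x)+\tau^dp_\tau(\tau^{-1}\cdot x)$ lies in $\cJ$ and tends to $f$. So $\cJ$ contains an open subset of $I(\omega;d)$. Being algebraic, it contains the whole ideal.
\end{proof}

Put $X=x-y^2$, $Z=z-\frac32xy+y^3$ and
\begin{align*}
\Delta&=z^2-3xyz+2y^3z+x^3-\tfrac34x^2y^2=Z^2+X^3,\\
H&=x^3y+8yz^2-6x^2z=8yZ^2+Z(2y^4+12Xy^2-6X^2)-8X^3y .
\end{align*}

\begin{prop}\label{six}
The six ideals below are contained in $\cJ$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}\hline
&{\rm Ideal}&{\rm Polynomial $F$ used in the proof}\\\hline
$(1)$&$I(5,4,6;18)$&$\Delta+z^3$\\
$(2)$&$I(5,4,7;19)$&$\Delta+H+4xz^2$\\
$(3)$&$I(5,4,8;20)$&$\Delta+H+x^4$\\
$(4)$&$I(6,4,6,7;18)$&$\Delta+z^3+\frac34(w-xy)^2$\\
$(5)$&$\m_5^3$&$(z-yv)^2+(w+v^2)(v-y^2)+x^3+xz^2$\\
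$(6)$&$I(6,4,7;20)$&$(1+2y-x)z^2+(2xy+2y^2+3y^3)z+y^2(x+y)^2+y^5$\\\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
In each row all monomials of $F$ have weight at most $d$, so it remains to check \eqref{span}. In rows (1)--(5) we give coordinates and a second system of weights $3,1,\frac92,\dots,\frac92$, called \emph{levels}, for which $F$ has level at least $9$. We take for $T$ the ideal of level at least $9$. Initial forms refer to levels.

\emph{Rows (1)--(4).} Let $X$ and $y$ have levels $3$ and $1$. The coordinates of level $\frac92$ are $Z$ in (1), $Z+y^4$ in (2) and (3), and $Z$, $w-xy$ in (4). Since $z=Z+\frac32Xy+\frac12y^3$, the germ $F$ has level $9$. Its initial form is a non-degenerate quadratic form in these coordinates plus $X^3+\cdots$. So $\cO_n/(\Jac(F)+T)$ is spanned by $y^i$ ($i\le8$) and $Xy^j$ ($j\le5$). It suffices to obtain these as initial forms of elements of $\Pi+\Jac(F)$.

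In (2) and (3) the three monomials of $F_*$ lie in $\Pi+\Jac(F)$, because they are combinations of $x\partial_xF_*$, $y\partial_yF_*$, $z\partial_zF_*$. Thus in all four rows $\Pi+\Jac(F)$ contains
\[
1,\ y,\ y^2,\ y^3,\ y^4,\ y^2z,\ z^2,\ yz^2;\qquad X,\ Xy,\ Xy^2,\ Xz,\ z(2z-xy).
\]
The first group gives $y^i$ for $i\le7$. Modulo powers of $y$, the second gives $Xy^j$ for $j\le4$. We get $y^8$ from $xz^2$ in (1) and (2), from $x^4$ in (3), and from the $y$-derivative of $F$ in the new coordinates in (4). We get $Xy^5$, modulo $y^8$, from $z(2yz-x^2)$ in (1)--(3) and from $yz(2z-w)$ in (4).

\emph{Row (5).} Let $x$ and $y$ have levels $3$ and $1$, and let $z-yv$, $w+v^2$, $v-y^2$ have level $\frac92$. The initial form of $F$ is a non-degenerate quadratic form plus $x^3+xy^6$. So the quotient is spanned by $y^i$ ($i\le8$) and $xy^j$ ($j\le4$). The initial forms of $1,y,v,z,-w$ are $1,y,y^2,y^3,y^4$. Hence polynomials of degree at most $2$ give all that is needed.

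\emph{Row (6).} With $\ell=1+2y-x$ and $P=xy+y^2+\frac32y^3$ we have
\[
\ell F=(\ell z+P)^2-(x^3y^2+xy^5+\tfrac14y^6).
\]
Use the family $\ell^{-1}\big((\ell z+P)^2-x^3q-xyq^2-\frac14q^3+G\big)$, where $r$ varies near $0$ and $G\in I_r$. Modulo $\partial_zF$ we have $z=-P/\ell$, so we work in $\cO_2$, filtered by degree. There $T$ contains $I_0$ and, from the derivative in $r$, an element with initial form $x^4$. The ideal $\Jac(F)$ gives $x^2y^2$ and $x^3y$. The space $\Pi$ contains $xy^3$, $y^4$ and all monomials of degree at most $3$. It also contains $zy^3$, $z^2y$ and $zy^2+y^3(x+y)$, whose initial forms are, up to sign,
\[
y^4(x+y),\qquad y^3(x+y)^2,\qquad y^3\big((x+y)(x-2y)+\tfrac32y^2\big).
\]
These span $\m^5/I_0$.
\end{proof}

\subsection{Obstructions in three variables}
A non-zero ternary cubic that is not smooth or nodal is equivalent to one of
\[
Q:\ yz^2+x^3,\qquad S:\ yz^2+2x^2z,\qquad U:\ yz^2+y^3,\qquad V:\ yz^2,\qquad V':\ z^3 .
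\]
In the first four cases, the monomials $zx^i$ and $x^iy^j$ span the quotient by the Jacobian ideal of the cubic. So an isolated singularity with this cubic part can be brought, degree by degree, to the polynomial form
\begin{equation}\label{form}
f=\ell z^2+2zP(x,y)+R(x,y),\qquad \ell\ne0\text{ a linear form in }x,y .
\end{equation}
It also has a versal deformation of this form in which only $P$ and $R$ vary. Put
\[
D=\ell R-P^2,\qquad L=\{\ell=0\},\qquad\text{so that}\qquad \ell f=(\ell z+P)^2+D .
\]
For the four cubics above, $D^{(4)}$ equals $x^3y$, $-x^4$, $y^4$, $0$. The obstructions come from the fact that $D|_L$ is a square.

\begin{prop}\label{obstruction}
Let $f$ be as in \eqref{form}. If $f\in\cJ$, then one of the following holds.
\begin{itemize}
\item[(A)] In some coordinates on the plane with $y=\ell$, we have $D\equiv y^3(\kappa_1x+\kappa_2y^3)^2$ modulo $I(3,1;10)$, with $\kappa_1,\kappa_2\in\C$.
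\item[(B)] $f\in\cU$.
\item[(C)] The cubic is $V$. Moreover, either $D^{(5)}$ is divisible by the fourth power of a linear form, or $\ell^3\mid D^{(5)}$ and $\ord P|_L\ge4$.
\end{itemize}
Conversely, each of {\rm(A)} and {\rm(C)} implies $f\in\cJ$.
\end{prop}

\begin{proof}
We begin with the converse. In case (C), $f$ lies after a linear change in the ideal of row (2), (3) or (6) of Proposition \ref{six}. In case (A), shift $z$ so that $P=P(x)\in(x^2)$, and put $N=y(\kappa_1x+\kappa_2y^3)$. Then $R\equiv N^2$ modulo $I(3,1;9)$. So $f+t^2z^2+2tzN$ lies in $I(3,1,\frac92;9)$ in the coordinates $x$, $y$, $tz+N$.

Now let $f\in\cJ$. By versality and curve selection, there is a holomorphic deformation $f_t$ of the form \eqref{form} with a $J_{3,0}$ point $p_t\to0$ on its zero level.

We claim that $\ell(p_t)\neq0$ for $t\ne0$. Otherwise, moving $p_t$ to the origin preserves the form \eqref{form}. The quadratic part has rank one and no $z^2$ term, so it does not involve $z$. The cubic part is a non-zero cube on the kernel and has no $z^3$ term, so $\ell$ vanishes on the kernel. Eliminating $\ell$ by the splitting lemma then produces a non-zero $z^4$ term. The point is therefore $E_6$, a contradiction.

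So $D_t$ has a $J_{3,0}$ point off $L$. Move this point to the origin and apply Lemma \ref{plane}. Then $L$ becomes a family of smooth curves $L_t$, with $0\in L_t$ only for $t=0$, and $D_t|_{L_t}$ is a square. We shall use Hurwitz's theorem: a non-zero locally uniform limit of squares has only zeros of even order. A subscript $0$ on a coefficient denotes its value at $x=y=t=0$. In \eqref{one} we have $a_0=0$, since $D\in\m^4$.

\textbf{Case 1:} \eqref{one} holds and $L_0$ is transverse to $x=0$. Write $L_t$ as $y=\varepsilon(t)+x\theta(x,t)$ and put $x=\varepsilon^3u$. Then $\varepsilon^{-9}D_t|_{L_t}$ tends to $b_0u^2+c_0u+d_0$. This polynomial must be a square, which gives (A).

\textbf{Case 2:} \eqref{one} holds and $L_0$ is tangent to $x=0$. Then $\ell^3\mid D^{(4)}$, so the cubic is $U$ or $V$ and $D^{(4)}\in\C x^4$. Write $L_t$ as $x=\phi(y,t)=\sum\phi_i(t)y^i$, and suppose $b_0\ne0$. If $\phi_2(0)\ne0$, then $D|_{L_0}$ has order $7$, which is impossible. Otherwise let $\varepsilon=t^\nu$, where $\nu=\min_{i\le2}\ord\phi_i/(3-i)$. Then $\varepsilon^{-3}\phi(\varepsilon Y,t)$ tends to a polynomial $\Lambda(Y)$ of order $j\le2$ at $0$. So $\varepsilon^{-9}D_t|_{L_t}$ tends to $b_0\Lambda^2Y^3+c_0\Lambda Y^6+d_0Y^9$, which has odd order $2j+3$. This is again impossible.

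Hence $b_0=0$ and $D\in I(2,1;8)$. This ideal is unchanged if we take $x=\ell$. After shifting $z$ we have $P=P(y)\in(y^4)$ and $R\in I(2,1;6)$. So $f\in I(2,1,2;6)$, which gives (B).

\textbf{Case 3:} \eqref{two} holds. Then the cubic is $V$ and the $L_t$ are affine lines. If $\alpha_0=0$ then $x^4\mid D^{(5)}$, so assume $\alpha_0\ne0$. Put $\rho=\max(|x|^{1/2},|q|^{1/3})$. Since $y^2=q+rx$, we have $y=o(\rho)$ as $(x,y,t)\to0$. Therefore
\[
D_t=q(\alpha_0x^3+a_0q^2)+o(\rho^9).
\]
We rescale as in Zalcman's lemma \cite{Zalcman}. Let $\rho_t>0$ be the minimum of $\rho$ on $L_t$; it tends to $0$. Parametrize $L_t$ affinely by $\zeta$, with the minimum at $\zeta=0$. Choose the scale so that the largest non-constant coefficient of the polynomials $x/\rho_t^2$ and $q/\rho_t^3$ has modulus $1$.

Along a subsequence these polynomials tend to $\xi$ and $\eta$, of degrees at most $1$ and $2$. The limits are not both constant, and $\max(|\xi|,|\eta|)\ge1$ everywhere. So $\eta$ and $\alpha_0\xi^3+a_0\eta^2$ are non-zero and coprime. Their product is a square, hence so is each.

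Suppose $a_0\neq0$. Then $\alpha_0\xi^3=(p-\sqrt{a_0}\,\eta)(p+\sqrt{a_0}\,\eta)$ for a polynomial $p$, with coprime factors. If $\deg\xi=1$, the factors have degrees $0$ and $3$, although their difference has degree at most $2$. If $\xi$ is constant, so is $\eta$. Both are contradictions, so $a_0=0$.

Now $\xi^3$ is a square, so $\xi$ is constant and $\deg\eta=2$. If $L_0$ were not $\{x=0\}$, then $dy/d\zeta=O(\rho_t^2)$. The coefficient of $\zeta^2$ in $q$ would be $O(\rho_t^4)$, contradicting $\deg\eta=2$. So $\ell$ is a multiple of $x$, and $a_0=0$ means $\ord P|_L\ge4$. This gives (C).
\end{proof}

We record what (A) means when $D$ has order $4$.
\begin{itemize}
\item[$(*)$] If $\kappa_1\ne0$, a shift of $x$ makes $\kappa_2=0$, and $D$ is of type $Z_{1,p}$ with $p\ge3$ or $W_{1,p}$ with $p\ge4$. If $\kappa_1=0$ and $x^3y$ occurs in $D$, then $D$ is $Z_{19}$ or $\mu(D)\ge21$. Otherwise $D\in I(2,1;8)$ has a principal part divisible by $x^2$, so $\mu(D)>21$.
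\end{itemize}

\begin{lem}\label{SU}
Let $f\in\m_3^3$ with $f^{(3)}\ne0$. If $f\in\cU$, then $f$ is equivalent to an element of $I(2,1,2;6)$. If $f\in\cS$, then $f$ is equivalent to an element of $I(2,1,3;7)$.
\end{lem}

\begin{proof}
The first ideal depends only on the direction of the $y$-axis, which varies in a compact set. Up to a unitary change, any image of the second is obtained by replacing $z$ with $z-\lambda y^2$. Take a sequence of elements $g$ of such ideals tending to $f$. If $\lambda$ stays bounded, we are done. The coefficients of $y^5$, $x^2y^2$, $xy^4$, $y^6$ in $g(x,y,\lambda y^2)$ vanish. So if $\lambda\to\infty$, the coefficients of $yz^2$, $x^2z$, $xz^2$, $z^3$ in $g$ tend to $0$, and $f^{(3)}=0$.
\end{proof}

\begin{thm}\label{independent}
The germs \eqref{examples} satisfy $f_S\notin\cJ\cup\cU$ and $f_U\notin\cJ\cup\cS$.
\end{thm}

\begin{proof}
The cubic part of $f_S$ is not a binary form, so $f_S\notin\cU$ by Lemma \ref{SU}. Here $D=y^8-x^4$ is of type $X_{2,0}$, with $\mu(D)=21$. By $(*)$ condition (A) fails, so $f_S\notin\cJ$.

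An element of $I(2,1,3;7)$ whose cubic is not of type $S$ has a degenerate principal part, hence $\mu>20$. Thus $f_U\notin\cS$.

Suppose $f_U\in\cJ$. Here $D=x^4-y^8$ and $\ell=x$, so we are in Case 2 above, with $a_0=b_0=0$ and $c_0\ne0$. The implicit function theorem, applied to $D_t(y^3u,y)/y^9$, gives a smooth branch of $D_t=0$. Taking it as a coordinate axis, we get
\[
D_t=x'(ax'^2+bx'y^3+cy^6).
\]
We may assume that $x'=x-\zeta y^2$ at $t=0$, where $\zeta^4=1$. At $t=0$ the initial forms of $a,b,c$ for the weights $(2,1)$ are then $x'+4\zeta y^2$, $6\zeta^2y$, $4\zeta^3$. So on $L_0=\{x'=-\zeta y^2\}$ we have
\begin{equation}\label{twelve}
4ac-b^2=12y^2+O(y^3).
\end{equation}
Write $L_t$ as $x'=\phi(y,t)$. For $t\ne0$, at a zero of $\phi$ the second factor of $D_t$ equals $cy^6\ne0$, so this zero is double. Hence $\phi=\psi^2$, where $\psi$ is a unit times $y-y_0(t)$ and $y_0\not\equiv0$. It follows that $a\phi^2+b\phi y^3+cy^6=p^2$ in $\C\{y,t\}$. With $p_1=\sqrt c\,y^3+b\phi/(2\sqrt c)$ we obtain
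\[
(p-p_1)(p+p_1)=\Big(a-\frac{b^2}{4c}\Big)\psi^4 .
\]
As $\psi$ is prime and does not divide $p_1$, one factor is divisible by $\psi^4$. At $t=0$ that factor lies in $(y^4)$, and the other lies in $(y^3)$ because $p_1$ does. This contradicts \eqref{twelve}.
\end{proof}

\begin{lem}\label{Vprime}
Let $f\in\m_3^3$ with $f^{(3)}=z^3$. Then $f\in\cJ$ if and only if $f^{(4)}(x,y,0)$ is not squarefree. Moreover $\m_3^4\subset\cJ$.
\end{lem}

\begin{proof}
If $f^{(3)}\in\C z^3$ and $x^2\mid f^{(4)}(x,y,0)$, then $f\in I(5,4,6;18)\subset\cJ$. This covers $\m_3^4$, since a plane quartic has a tangent line.

In the squarefree case $f$ has the Milnor lattice of $x^4+y^4+z^3$, of rank $18$. The intersection matrix is a unimodular matrix times $M-1$, where $M$ is the monodromy. Also, $M$ is the tensor product of the monodromies of $x^4+y^4$ and $z^3$ \cite[Vol.~II, \S2]{AGV}. The first fixes a sublattice of rank $3$, and the second fixes a non-zero vector modulo $3$. So the form has rank at most $15$ modulo $3$. For $x^3+y^9+z^2$ we have $\det(M-1)=4$, so the lattice of $J_{3,0}$ has rank $16$ modulo $3$. A deformation to $J_{3,0}$ would embed the second lattice in the first, which is impossible.
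\end{proof}

\section{Lipschitz triviality of families}\label{s5}

We use the Thom--Levine criterion, as in \cite{FR,NRT1}. Suppose $\partial_tf_t=\sum v_i\,\partial_{x_i}f_t$, where $v$ is continuous, vanishes at $x=0$, and is Lipschitz in $x$ uniformly in $t$. Then the flow of $-v$ is a bi-Lipschitz trivialization of the family.

\subsection{The socle direction}

\begin{prop}\label{socle}
Let $m=3$ and $n\ge3$, or $m=4$ and $n=2$. Let $\Sigma\subset\m_n^m$ be a separated set of polynomials of degree at most $k$, all with $\mu<k$ and $\Smod\le r$. Then $\dim\Sigma\le2r-2$.
\end{prop}

\begin{proof}
Let $M$ be the space of polynomials of degree at most $k$ in $\m^m$. For $g\in M$ put $A_g(x)=\int_0^1\operatorname{Hess}g(tx)\,dt$, so that $\nabla g=A_gx$. When $\mu(g)<\infty$, the determinant $\det A_g$ generates the socle of $\cO_n/\Jac(g)$ \cite{SS}. In particular it does not lie in $\Jac(g)$. On the other hand, Cramer's rule gives
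\begin{equation}\label{cramer}
\det A_g=\frac{\bar x^{T}\operatorname{adj}A_g}{\|x\|^2}\,\nabla g .
\end{equation}
The entries of $\operatorname{adj}A_g$ have order at least $(m-2)(n-1)\ge2$. So the vector field in \eqref{cramer} has bounded derivatives and vanishes at $0$.

Shrink $\Sigma$ to a real analytic manifold of the same dimension around a point $f$. The space $M$ spans $\m^m/\m\Jac(f)$, and $\det A_g\in\m^m$. By the preparation theorem, for $g$ near $f$,
\[
\det A_g=\xi(g)+\sum v_i(x,g)\,\partial_{x_i}g,
\]
where $\xi(g)\in M$ and the $v_i$ are holomorphic, with $v_i(0,g)=0$. Thus $\xi$ is a holomorphic vector field on $M$ near $f$, nowhere tangent to the orbits of right equivalence. By \eqref{cramer}, its complex flow $\Phi_\tau$ preserves bi-Lipschitz types.

The real analytic map $(g,\tau)\mapsto\Phi_\tau(g)$ sends some open subset of $\Sigma\times\C$ into a single Rosenlicht stratum. Compose it with the map to the orbit space. A smooth arc in a fibre has constant $g$, since $\Sigma$ is separated. It then has constant $\tau$, since $\xi$ is not tangent to an orbit. By the rank theorem, $\dim\Sigma+2\le2r$.
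\end{proof}

\subsection{Triviality on the blow-up}
The idea of trivializing after a blow-up goes back to Kuo \cite{Kuo}. Let $\pi$ be the blow-up of $0\in\C^n$ and $E$ its exceptional divisor. In a standard chart $\pi(e,u)=(e,eu)$. For a holomorphic family $f_t$ put $G=f_t\circ\pi$. Let $\cL$ be the ideal sheaf generated by $e\,\partial_eG$ and the $\partial_{u_i}G$.

\begin{lem}\label{descent}
If $\partial_tG\in\cL$ at every point of $E\times\{t_0\}$, then $f_t$ is bi-Lipschitz trivial near $t_0$.
\end{lem}

\begin{proof}
A partition of unity gives $\partial_tG=v\cdot G$ near $E\times\{t_0\}$, where in each chart $v=v_0e\,\partial_e+\sum v_i\partial_{u_i}$ with smooth coefficients. Then $d\pi(v)=e\,b(e,u,t)$ with $b$ smooth. On the region $|u_i|\le2$, the derivatives of $u$ with respect to $x$ are $O(1/|e|)$. So $d\pi(v)$ has bounded derivatives in $x$ and tends to $0$ at the origin.
\end{proof}

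If $f$ has order $m$, then $f\circ\pi=e^mg$, where $g$ is the \emph{strict transform}. We say that $g$ has \emph{type} $g_*$ at $p\in E$ if $g$ is a unit times $g_*$ in some local coordinates at $p$ with $E=\{e=0\}$.

\begin{defn}\rm
The germ $f$ is \emph{rigid} if at every point of $E$ its strict transform has as type a polynomial with integer coefficients that is quasihomogeneous for some positive weights. The constant $1$ is allowed.
\end{defn}

\begin{prop}\label{rigid}
A separated set of rigid germs is finite.
\end{prop}

\begin{proof}
Otherwise it contains a Nash arc $f_t$, which we extend holomorphically in $t$. A unit factor of the quasihomogeneous polynomial $e^mg_*$ is absorbed by multiplying the coordinates by powers of that unit. So the germs of $G_t$ at points of $E$, for real $t$, fall into countably many classes under coordinate changes preserving $E$.

Fix a chart and an integer $N$, and partition the pairs $(u,t)$ by the orbit of the $N$-jet of $G_t$ at $(0,u)$. There are countably many parts, each a finite union of Nash manifolds. Outside a countable set of values $t_0$, the function $t$ is a submersion on all these manifolds. Then each $(u_0,t_0)$ lies on a path $(u(t),t)$ along which the orbit is constant. Differentiating gives
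\[
\partial_tG\in\cL+(t-t_0)+(e,u-u_0)^{N+1}.
\]
Choose $t_0$ that works for all $N$ and all charts. By Krull's theorem, $\partial_tG\in\cL+(t-t_0)$ along $E\times\{t_0\}$.

The arc lies on a complex algebraic curve. By generic flatness we may therefore also assume that $t-t_0$ is not a zero divisor modulo $\cL+(\partial_tG)$. Write $\partial_tG\equiv(t-t_0)h$ modulo $\cL$. Then $h\in\cL+(\partial_tG)$, so $\partial_tG\in\cL$ by Nakayama's lemma. Lemma \ref{descent} now contradicts separatedness.
\end{proof}

Rigidity needs checking only at the singular points of the projectivized tangent cone $\{g(0,u)=0\}$. There we use Arnold's simple boundary singularities \cite[\S17.4]{AGV}, in the following form. We assume that $f$ has an isolated singularity and place the point at $u=0$.
\begin{itemize}
\item[(R1)] If $\partial_eg(0)\ne0$, the type is $e+g(0,u)$.
\item[(R2)] Let $g(0,u)$ have a singularity $A_{j-1}$. Then the type is a sum of squares plus $h(e,s)$, with $h(0,s)=s^j$. If $j=2$, then $h$ has type $s^2+e^k$ for some $k\ge1$. Now let $j\ge3$ and let $h$ have order $2$. Then $h$ has type $s^j+es$ if it contains $es$, and type $s^3+e^2$ if it does not and $j=3$.
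\end{itemize}
For a plane germ, the \emph{type of a linear factor} of its lowest form means the type at the corresponding point of $E$.

\section{Classification of Lipschitz unimodal germs}\label{s6}

\begin{thm}\label{main}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated singularity. Then $\Lmod(f)\ge2$ if and only if $f$ deforms to $J_{3,0}$, $S^*$ or $U^*$. Hence $f$ is Lipschitz unimodal if and only if it deforms to $J_{10}$ and to none of these three classes. None of the three can be omitted.
\end{thm}

\begin{thm}\label{list}
An isolated singularity of corank at most $3$ is Lipschitz unimodal if and only if its residual part $f$ is equivalent to a germ in the following table.
\begin{center}\rm\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|p{10.5cm}|}\hline
Corank&Lowest form&Germs\\\hline
2&degree 3&$J_{10}$, $J_{2,p}$ $(p\ge1)$, $E_{12}$, $E_{13}$, $E_{14}$\\
2&degree 4&$T_{2,p,q}$ $(4\le p\le q,\ q\ge6)$, $Z_{12}$, $Z_{13}$, $Z_{1,0}$, $Z_{1,1}$, $Z_{17}$, $W_{13}$, $W_{1,0}$, $W_{1,1}$, $W_{1,2}$, $W^\#_{1,p}$ $(p\ge1)$, $W_{17}$, $W_{18}$\\
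2&degree 5&every multiple factor of $f^{(5)}$ has type $s^2+e^k$ with $k\le3$\\\hline
3&nodal cubic&$T_{p,q,r}$ $(3\le p\le q\le r,\ r\ge6)$\\
3&$Q$&$Q_{12}$, $Q_{2,0}$, $Q_{2,1}$, $Q_{2,2}$, $Q_{16}$, $Q_{17}$\\
3&$S$&$S_{1,p}$ $(0\le p\le3)$, $S^\#_{1,p}$ $(p\ge1)$, $S_{16}$, $S_{17}$\\
3&$U$&$U_{12}$, $U_{1,p}$ $(p\ge0)$, $U_{16}$\\
3&$V$&germs \eqref{form} not satisfying (C), such that every multiple factor of $D^{(5)}$ other than $\ell$ has type $s^2+e^k$ $(k\le4)$, $s^3+e$, $s^3+es$ or $s^3+e^2$\\
3&$z^3$&$f^{(4)}(x,y,0)$ is squarefree\\\hline
\end{tabular}
\end{center}
\end{thm}

The first two rows are \cite[Theorem 6.1]{NRT2}, up to two slips in the table printed there. That table has $Q_{12}$ in place of $Z_{13}$, and it includes the Lipschitz simple germ $T_{2,5,5}$.

\begin{prop}\label{tri}
Let $f\in\m_n^3\setminus\cZ$ have an isolated singularity. Then $n\le4$, and one of the following holds:
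\begin{enumerate}
\item $\Smod(f)\le1$;
\item $\Smod(f)=2$, and either $n=3$ or $f\in\m_2^4$;
\item $f$ is rigid.
\end{enumerate}
\end{prop}

\begin{proof}
A germ of corank at least $5$ is a limit of germs of corank $5$. So $n\le4$ by Proposition \ref{six}(5). The case $n\le1$ is clear.

\textbf{Case $n=2$.} Orders $3$ and $4$ are covered by Theorem \ref{arnold}. Otherwise, since $I_0\subset\cJ$, the order is $5$ and $f^{(5)}$ has no triple factor. Then $f$ is rigid by (R2).

\textbf{Case $n=3$.} Theorem \ref{arnold} covers reduced cubics, and Lemma \ref{Vprime} excludes $f^{(3)}=0$. If $f^{(3)}=z^3$, then $f^{(4)}(x,y,0)$ is squarefree by the same lemma. So the types along $z=0$ are $u^3+e$ and $u^3+es$.

It remains to treat the cubic $V$ along its double line $z=0$. Condition (C) fails, since $f\notin\cJ$.

At a point with $\ell\ne0$, completing the square gives the type $u^2+eh$, where $h$ is the strict transform of $D$. Suppose $h$ has order at least $3$ there. Take $\ell=y$, let the point be the $y$-axis, and shift $z$ so that $P=P(x)\in(x^3)$. Then $D\in I(2,1;8)$, so $f\in I(2,1,3;7)\subset\cS$, which is excluded. By (R1) and (R2), $h$ therefore has type $1$, $s$, $s^2+e^k$, $s^3+e$, $s^3+es$ or $s^3+e^2$.

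At the point $\ell=z=0$, take $\ell=x$ and the chart $(x,y,z)=(es,e,eu)$. Then
\[
sg=(su+P')^2+eh,\qquad P'=P/e^2 .
\]
Suppose that, after multiplying $e$ and $s$ by units in $\C\{e,s\}$, we have $eh=\theta^2(s\tilde R-\tilde P^2)$ with $\theta$ a unit. Then $P'\equiv\pm\theta\tilde P$ modulo $s$. So setting the bracket $su+P'$ equal to $\pm\theta(s\tilde u+\tilde P)$ defines a new coordinate $\tilde u$, and $g$ has type $s\tilde u^2+2\tilde P\tilde u+\tilde R$. Let $j\le3$ be the multiplicity of $\ell$ in $D^{(5)}$.
\begin{itemize}
\item If $j=1$, the type is $su^2+e$, by (R1).
\item If $j=2$, Weierstrass preparation replaces $h$ by $s^2+a(e)s+b(e)$, where $eb(e)$ is a square. So $g$ has type $s(u^2+e)+k(e,u)$. Divide $k$ by $u^2+e$, with remainder a function of $u$, and absorb the quotient in $s$. The remainder is non-zero because the singularity of $f$ is isolated. Hence the type is $s(u^2+e)+u^N$.
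\item If $j=3$, then $\ord P|_L=3$, so $\partial_eh(0)\ne0$. We may replace $h$ by $s^3-e$, and the type is $su^2+2eu+es^2$.
\end{itemize}
Thus $f$ is rigid.

\textbf{Case $n=4$.} A cubic surface is a cone, or is reducible, or is singular along a line, or has only simple singularities \cite{BW}. We first exclude the first three possibilities for $f^{(3)}$, and one more family. Since $\cZ$ is closed, we may take $f$ general in each family.

(a) Let $f^{(3)}$ be independent of $y$, possibly zero. After a change of $y$, we have $f=y^4+h$ with $h\in(x,z,w,y^2)^3$. Then $(y^2+tw)^2+h$ lies in $I(2,1,2,3;6)$ in the coordinates $x,y,z,y^2+tw$. So $f\in\cU$.

(b) Let $w\mid f^{(3)}$. Then $f+tw^2$ has residual part in $\m_3^4$, so $f\in\cJ$.

(c) Let $f^{(3)}\in(z,w)^2$. We may assume $f^{(3)}|_{w=0}=xz^2$. Choose a quadratic form $k(x,y)$ with $k^2\equiv f^{(4)}(x,y,0,0)$ modulo $x^3$. The residual part of $f+t^2w^2+2twk$ has cubic $xz^2$, and its quartic on $z=0$ is $f^{(4)}(x,y,0,0)-k^2$. It lies in $I(5,4,7;19)$, so $f\in\cJ$.

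(d) Let $f\in I(3,2,4,4;10)$. After a linear change, $f^{(3)}\equiv2x^2w$ modulo $(z,w)^2$ and $f^{(3)}|_{w=0}=yz^2$. Also $f^{(4)}(x,y,0,0)=x^2k(x,y)$. The residual part of $f+t(w+k/2)^2$ has cubic $yz^2$, and its quartic on $z=0$ is
\[
x^2k+tk^2/4-(2x^2+tk)^2/(4t)=-x^4/t .
\]
It lies in $I(5,4,8;20)$, so $f\in\cJ$.

Now let $f\notin\cZ$. By (a)--(c), every singular point of the cubic surface is simple. Take such a point as the $y$-axis, so that $f^{(3)}=yK(x,z,w)+C(x,z,w)$ with $K\ne0$. If $y^4$ occurs in $f$, apply (R1). If $K$ has rank $3$, apply (R2). Assume neither holds.

If $K=w^2$, then $f\in I(6,4,6,7;18)\subset\cJ$. So we may take $K=zw$. Shifting $z$ and $w$ by multiples of $y^2$ removes $y^3w$ and $y^3z$. Let $\beta,\gamma,\delta$ be the coefficients of $xy^3,y^5,x^3$ in $f$. They are the coefficients of $es,e^2,s^3$ in $g$. If $\beta=\gamma=0$, then $f\in I(2,1,2,3;6)\subset\cU$. If $\beta=\delta=0$, then $f$ belongs to (d). So $\beta\ne0$ or $\gamma\delta\ne0$, and (R2) applies. Hence $f$ is rigid.
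\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\in\cZ$, then $\Lmod(f)\ge2$ by Theorem \ref{lower}.

Let $f\notin\cZ$. On a small neighbourhood of $j^kf$ all germs lie outside $\cZ$ and have $\mu<k$. We show that a separated set $\Sigma$ in this neighbourhood has dimension at most $2$.

Partition $\Sigma$ by corank and replace each germ by a semialgebraically chosen residual part of degree at most $k$. This map is injective and its image is separated, because a bi-Lipschitz equivalence of residual parts extends by the identity. Conditions (1) and (2) of Proposition \ref{tri} are semialgebraic. The part satisfying (1) injects into finitely many orbit spaces of complex dimension at most $1$. The part satisfying (2) has dimension at most $2$ by Proposition \ref{socle}. The rest is finite by Proposition \ref{rigid}. So $\Lmod(f)\le1$.

The second assertion now follows from Theorems \ref{simple} and \ref{lower}. The last follows from Theorem \ref{independent} and the fact that $J_{3,0}$ has corank $2$.
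\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
We must find the germs outside $\cZ$ and remove those of Theorem \ref{simple}. By semicontinuity, germs with $\Smod\le1$ lie outside $\cZ$, and germs with $\Smod\le2$ lie outside $\cS\cup\cU$.

In corank $2$ we apply Lemma \ref{plane}. Orders $3$ and $4$ are covered by Theorem \ref{arnold} and \cite[Theorem 4.1]{NRT2}. In higher order, avoiding $I_0$ means that the order is $5$ and there is no triple factor. Such a germ is equivalent to an element of $I(3,1;9)$ exactly when some double factor has type $s^2+e^k$ with $k\ge4$.

For reduced cubics in corank $3$, only the germs with $\Smod=2$ remain, by Theorem \ref{arnold}. By Proposition \ref{obstruction}, such a germ lies in $\cZ$ exactly when (A) holds. For the cubic $U$ it never does, since $D^{(4)}=\ell^4$. For $Q$ and $S$, Arnold's normal forms have the shape \eqref{form} and give
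\[
\begin{array}{c|cccccccc}
f&Q_{2,p}&Q_{16}&Q_{17}&Q_{18}&S_{1,p}&S^\#_{1,p}&S_{16}&S_{17}\\\hline
D&Z_{1,p}&Z_{17}&Z_{18}&Z_{19}&W_{1,p}&W^\#_{1,p}&W_{17}&W_{18}
\end{array}
\]
By $(*)$ and these normal forms, (A) holds exactly for $Q_{2,p}$ with $p\ge3$, for $Q_{18}$, and for $S_{1,p}$ with $p\ge4$.

Consider the cubics $V$ and $z^3$. For $V$, condition (A) with $\kappa_1\ne0$ says exactly that a double factor other than $\ell$ has type $s^2+e^k$ with $k\ge5$. With $\kappa_1=0$, it forces the strict transform of $D$ to have order at least $3$ at a factor other than $\ell$. Together with the proof of Proposition \ref{tri}, this shows that the germs outside $\cZ$ appear in the last two rows.

Conversely, for the germs in these rows, all the types computed in that proof are smooth points or simple surface singularities. But an element of order $3$ of $I(2,1,2;6)$ has a strict transform of order at least $3$ at the $y$-axis. An element of order $3$ of $I(2,1,3;7)$ has there a strict transform in $I(1,1,2;4)$. Neither is simple. So these germs lie outside $\cS\cup\cU$ by Lemma \ref{SU}. They lie outside $\cJ$ by Proposition \ref{obstruction} and Lemma \ref{Vprime}.
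\end{proof}

The following consequences sharpen \cite[Proposition 6.4]{NRT2}.

\begin{cor}
A Lipschitz unimodal germ has corank at most $4$. Its residual part has order at most $5$ in corank $2$, and order $3$ in coranks $3$ and $4$. Whether an isolated singularity has Lipschitz modality $0$, $1$ or at least $2$ depends only on its $8$-jet.
\end{cor}

The bound on the order is attained by $x^5+y^5$. The bound on the corank is attained in Theorem \ref{noninv}.

\section{Final remarks and open questions}\label{s7}

In corank $4$, the bi-Lipschitz type of a germ does not decide whether it is Lipschitz unimodal.

\begin{thm}\label{noninv}
The germ $f=x^3+z^3+w^3-\frac32xyw+2y^3z$ has $\Lmod(f)\ge2$, and it is bi-Lipschitz right equivalent to a germ of corank $4$ with $\Lmod=1$.
\end{thm}

\begin{proof}
Let $F$ be the polynomial in row (4) of Proposition \ref{six}. There $w$ has level $3$, so $F+\tau^3w^3\in\cJ$. Rescaling with the weights $(3,2,3,4)$ gives
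\[
f+\tau^3z^2-3\tau xyz+\tfrac34\tau w^2\in\cJ .
\]
Hence $f\in\cJ$.

Let $h\in(x,z,w)^3+(x,z,w)\m^3+\m^5$ be a small polynomial of degree at most $8$, and put $f_t=f+th$ for $t\in[0,1]$. The cubic surface of $f_t$ is singular only at the $y$-axis, where it has an $A_2$ point. At the other points of $E$ we have $\cL=(e^3)$, which contains $\partial_tG$.

At the $y$-axis use the chart $(x,y,z,w)=(eu,e,es,ev)$ and give $e,s,u,v$ the weights $4,2,3,3$. The strict transform has principal part $as^3+bes-\frac32uv$, with $ab\ne0$. In particular $f_t$ has an isolated singularity. The ideal $e^{-3}\cL$ is generated by $3g+e\partial_eg$, $\partial_sg$, $\partial_ug$, $\partial_vg$. Their initial forms generate an ideal containing $u,v,s^3,es,e^2$. So $e^{-3}\cL$ contains every germ of weight at least $6$, including $e^{-3}\partial_tG$. By Lemma \ref{descent}, $f$ and $f+h$ are bi-Lipschitz equivalent.

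The linear transforms of the germs $f+h$ are Zariski dense in an irreducible set of codimension $13$ in $\m^2$. Indeed, the quadratic part imposes $10$ conditions, the $A_2$ point imposes $2$, and the vanishing of the quartic part at that point imposes $1$. This set lies in $\m^3$, so it differs from $\cJ$, which is irreducible of the same codimension. The sets $\cS$ and $\cU$ have larger codimension. So $f+h\notin\cZ$ for general $h$. Theorems \ref{simple} and \ref{main} now give $\Lmod(f+h)=1$ and $\Lmod(f)\ge2$.
\end{proof}

By the proof of Proposition \ref{tri}, a Lipschitz unimodal germ of corank $4$ has a rigid residual part, whose cubic surface has only simple singularities. Theorem \ref{noninv} shows that a list of these germs must also involve conditions on analytic moduli.

\begin{question}
What are the irreducible components of $\cZ\cap\m_4^3$?
\end{question}

\end{document}
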